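\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\imi}{\mathbf{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EV}{\mathbb{E}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\Abs}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

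\begin{document}

\title[Sharp thresholds for unitary estimation]{Limit shapes and sharp thresholds for unitary estimation and port-based teleportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{unitary estimation, port-based teleportation, free fermions, Cauchy identity, limit shape}

\begin{abstract}
We study the estimation of an unknown $d\times d$ unitary from $n$ queries as $d\to\infty$.
Treating Young diagrams as free fermions, we determine all the limits that the spectrum of the error can have: a measure $\sigma$ on the circle is attainable with $n\sim cd^2$ queries exactly when $\sum_{j\geq1}\abs{\hs(j)}^2\leq c$.
We prove that estimation to diamond distance $\varepsilon$ has a sharp threshold at $\bigl(\frac{\pi}{2\arcsin\varepsilon}-\frac12\bigr)d^2$ queries, uniformly in $\varepsilon$.
We also find the optimal fidelity, uniformly in $n$.
This gives the limiting fidelity of optimal port-based teleportation with $N\sim cd^2$ ports, which was asked for by Christandl et al.
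The limit equals $c$ up to a transition at $c=1/4$, and the infidelity is asymptotic to $\frac{9\pi^2}{125}d^4/N^2$ when $N\gg d^2$.
Queries to the complex conjugate of the unitary cut the cost of estimation exactly in half.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}
\label{sec:intro}

An \emph{$n$-query protocol} for an unknown $U\in U(d)$ is a quantum circuit with arbitrary ancillas and gates that uses $U$ or controlled-$U$ at most $n$ times and ends with a measurement whose outcome is a matrix $\hU\in U(d)$.
It is \emph{non-adaptive} if it applies a tensor power of $U$ once to a prepared state; classical randomization is allowed.
The \emph{error} of the protocol is
\[
W=\hU^*U .
\]
The usual measures of accuracy depend only on the eigenvalues $z_1,\dotsc,z_d$ of $W$, up to a common phase.
The number of queries that they require is known up to constant factors, and our aim is to find its exact asymptotics as $d\to\infty$.

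Probabilities are taken with $U$ Haar distributed, so our lower bounds also hold in the worst case.
In the protocols that we construct, the law of $W$ is the same for every $U$.

Give the unit circle $\TT$ its Haar probability measure, and let $\Abs{\cdot}$ be the norm of $L^2(\TT)$.
For a probability measure $\sigma$ on $\TT$ put $\hs(j)=\int z^j\,d\sigma$, and define
\begin{equation}
\label{eq:cost}
\mcC(\sigma)=\sum_{j\geq1}\abs{\hs(j)}^2,
\qquad\qquad
\mcK_c=\{\sigma\mid\mcC(\sigma)\leq c\}.
\end{equation}
The cost $\mcC(\sigma)$ is finite exactly when $\sigma$ has a density in $L^2(\TT)$.
We denote the density by $\sigma$ as well, so that $\Abs{\sigma}^2=1+2\mcC(\sigma)$.
We metrize weak convergence by $\dist(\sigma,\sigma')=\sum_{j\geq1}2^{-j}\abs{\hs(j)-\hs'(j)}$ and write $\sigma_W=\frac1d\sum_i\delta_{z_i}$.
We begin with a description of every error spectrum that can occur.

\begin{thm}[Limit spectra]
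\label{thm:spectra}
Let $d\to\infty$ and $n/d^2\to c\in[0,\infty)$.
\begin{enumerate}
\item[(a)] For each $\gamma>0$ there is $\kappa>0$ such that, for large $d$, every $n$-query protocol satisfies
$\PP\bigl(\dist(\sigma_W,\mcK_c)\geq\gamma\bigr)\leq e^{-\kappa d^2}$.
\item[(b)] For each $\sigma\in\mcK_c$ there are non-adaptive $n$-query protocols for which
$\min_{\zeta\in\TT}\dist(\sigma_{\zeta W},\sigma)\to0$ in probability.
\end{enumerate}
\end{thm}

Thus the optimal value of any weakly continuous, rotation invariant loss is found by minimizing it over $\mcK_c$.
The diamond distance is not such a loss, since it is sensitive to a single eigenvalue.
Let $D_\diamond(U,\hU)$ be half the diamond norm of the difference of the two unitary channels.
It is standard (see~\cite{AKN98,HKOT23}) that for $0<\varepsilon<1$ we have $D_\diamond(U,\hU)\leq\varepsilon$ if and only if the spectrum of $W$ lies in an arc of length $2\arcsin\varepsilon$.

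\begin{thm}[Diamond distance]
\label{thm:diamond}
There are absolute constants $C$ and $d_0$ such that the following holds for all $d\geq d_0$ and all $0<\varepsilon<1$.
Put
\[
n_*=\left(\frac{\pi}{2\arcsin\varepsilon}-\frac12\right)d^2 .
\]
\begin{enumerate}
\item[(a)] Every protocol with at most $(1-Cd^{-1/4})n_*$ queries has $\PP(D_\diamond\leq\varepsilon)\leq e^{-d}$.
\item[(b)] Some non-adaptive protocol with at most $(1+Cd^{-1/8})n_*$ queries has $\PP(D_\diamond\leq\varepsilon)\geq1-Cd^{-1/8}$.
\end{enumerate}
\end{thm}

We turn to the fidelity.
Let $F(n,d)$ be the supremum of $\EV\abs{\tr W}^2/d^2$ over $n$-query protocols, and set
\[
\Phi(c)=\max\{\abs{\hs(1)}^2\mid\sigma\in\mcK_c\}.
\]
We show in Lemma~\ref{lem:Phi} that $\Phi(c)=c$ for $c\leq1/4$, while for $c\geq1/4$ the function is given in terms of a parameter $\alpha\in(0,\pi]$ by
\begin{equation}
\label{eq:Phi}
1+2c=\frac{\pi\bigl(\alpha(1+2\cos^2\alpha)-3\sin\alpha\cos\alpha\bigr)}{2(\sin\alpha-\alpha\cos\alpha)^2},
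\qquad
\Phi(c)=\left(\frac{\alpha-\sin\alpha\cos\alpha}{2(\sin\alpha-\alpha\cos\alpha)}\right)^2 .
\end{equation}

\begin{thm}[Optimal fidelity]
\label{thm:fidelity}
We have
\[
\lim_{d\to\infty}\ \sup_{n\geq0}\left\lvert\frac{1-F(n,d)}{1-\Phi(n/d^2)}-1\right\rvert=0 .
\]
The same is true if $F$ is optimized over non-adaptive protocols only.
\end{thm}

In deterministic \emph{port-based teleportation}~\cite{IH08}, two parties share an entangled state on $N$ pairs of $d$-dimensional ports.
The sender measures her ports together with the input and announces an index.
The receiver keeps the port with that index and applies no correction.
Let $F_{\mathrm{PBT}}(N,d)$ be the entanglement fidelity of the resulting channel, maximized over the shared state and the measurement.
Yoshida, Koizumi, Studzi\'nski, Quintino and Murao~\cite{YKSQM24} proved that, for all $n$ and $d$, the number $F_{\mathrm{PBT}}(n+1,d)$ equals the optimal fidelity of estimation from $n$ uses of $U$.
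Hence Theorem~\ref{thm:fidelity} and Lemma~\ref{lem:Phi} give the following.

\begin{cor}[Port-based teleportation]
\label{cor:pbt}
Let $d\to\infty$.
If $N/d^2\to c<\infty$, then $F_{\mathrm{PBT}}(N,d)\to\Phi(c)$.
If $N/d^2\to\infty$, at any rate, then
\[
1-F_{\mathrm{PBT}}(N,d)\sim\frac{9\pi^2}{125}\,\frac{d^4}{N^2}.
\]
\end{cor}

Finally we enlarge the query model.
An \emph{extended} protocol may spend each query on any of $U$, $\overline{U}$, $U^*$, $U^T$, or on a controlled version of one of them.

\begin{thm}[Conjugate queries]
\label{thm:extended}
Theorems~\ref{thm:spectra}, \ref{thm:diamond} and~\ref{thm:fidelity} hold for extended protocols when every number of queries is halved.
That is, $2n/d^2$ replaces $n/d^2$, and $n_*/2$ replaces $n_*$.
The protocols attaining the bounds query only $U$ and $\overline{U}$, in parallel.
\end{thm}

We now compare these statements with earlier work.
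For $d=2$ one has $1-F\sim\pi^2/n^2$; see~\cite{Hayashi06}.
Kahn~\cite{Kahn07} obtained the rate $n^{-2}$ for each fixed $d$, and Yang, Renner and Chiribella~\cite{YRC20} gave a protocol with infidelity $O(d^4/n^2)$.
Haah, Kothari, O'Donnell and Tang~\cite{HKOT23} proved that $\Theta(d^2/\varepsilon)$ queries are necessary and sufficient in diamond distance, with a lower bound that allows inverse and controlled queries.
Theorem~\ref{thm:diamond} supplies the leading constant for every $\varepsilon$, and shows that the success probability passes from near $0$ to near $1$ at the threshold.

Port-based teleportation is a basic tool in non-local quantum computation~\cite{BK11}.
Mozrzymas, Studzi\'nski, Strelchuk and Horodecki~\cite{MSSH18} expressed $F_{\mathrm{PBT}}$ as the top eigenvalue of a matrix indexed by Young diagrams.
Christandl, Leditzky, Majenz, Smith, Speelman and Walter~\cite{CLMSSW21} studied it for fixed $d$, and raised the problem of finding its limit when $N/d^2$ stays fixed.
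Corollary~\ref{cor:pbt} solves this problem.
In~\cite{YKSQM24} the infidelity was shown to have order $d^4/N^2$, and the value $F(n,d)=(n+1)/d^2$ was found for $n<d$.
The best constant that we know of is due to Yoshida, Yoshida and Murao~\cite{YYM25}, who solved the case $d=3$ and proved for fixed $d$ that
\[
1-F(n,d)\leq\frac{(d^2-1)(3d-2)(3d-1)}{6n^2}+O(n^{-3}).
\]
For large $d$ this gives the coefficient $3/2$ in front of $d^4/n^2$, whereas the true coefficient is $9\pi^2/125\approx0.71$.
To our knowledge, no matching upper and lower constants were available in any of these problems for growing $d$.

Our starting point is the method that Betea, Nazarov, Nikitin and Scrimshaw~\cite{BNNS24}, following Okounkov~\cite{Okounkov01}, use for skew Howe duality.
They view a Young diagram as a configuration of free fermions, and a Cauchy identity makes the configuration determinantal.
The sine kernel in their bulk limit says that the fermions near a given position fill an arc of $\TT$, and the lengths of these arcs determine the limit shape.
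We run this correspondence backwards.
A superposition of diagrams is a probe state, the points of $\TT$ become the eigenvalues of $W$, and we are free to choose which region to fill.
The guiding picture is that a density $\sigma$ is obtained most cheaply by filling the positions from $0$ to $d\sigma(z)$ above each $z\in\TT$.
The positions then add up to about $d^2\Abs{\sigma}^2/2$.
The empty diagram accounts for $d^2/2$, which leaves $d^2\mcC(\sigma)$ boxes.

The lower bounds need one more idea, because a general protocol is not a state of fermions.
It is known that parallel protocols are optimal for invariant losses~\cite{BCDFP10}.
However, the further reduction to combinations of characters in~\cite{CDS05} needs a sign condition on the Fourier coefficients of the loss, which covers the fidelity but is not available in general.
We avoid this reduction by showing that the eigenvalue density of \emph{any} protocol is bounded pointwise by a Cauchy determinant (Lemma~\ref{lem:cauchy}).
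This uses the polynomial method~\cite{BBCMW01} and the Schwarz lemma.
It is similar in spirit to the incompressibility of holomorphic multiples of the Laughlin state~\cite{LRY19}, although the proofs are unrelated.

Section~\ref{sec:protocols} translates protocols into polynomials and back.
Section~\ref{sec:fermions} proves the two non-asymptotic estimates on which everything rests.
Theorems~\ref{thm:spectra}, \ref{thm:diamond}, \ref{thm:fidelity} and~\ref{thm:extended} are derived in Sections~\ref{sec:spectra}, \ref{sec:diamond}, \ref{sec:fidelity} and~\ref{sec:extended}, in this order.
Section~\ref{sec:examples} contains examples, and Section~\ref{sec:conclusion} lists some questions that remain.
Throughout, $\imi=\sqrt{-1}$, the letter $C$ denotes absolute constants that may change from line to line, and $d$ is large.

\section{Schur--Weyl duality and query protocols}
\label{sec:protocols}

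Write $\Delta(z)=\prod_{i<j}(z_i-z_j)$ and $p_j=\tr W^j=\sum_iz_i^j$.
Integrals over $\TT^d$ and $U(d)$ are taken with respect to Haar probability measures.
We call an event \emph{spectral} if it depends only on the multiset $\{z_1,\dotsc,z_d\}$ and is unchanged when all $z_i$ are multiplied by the same phase.
Both lemmas of this section are standard in substance, and we prove them in the form that we need.

\begin{lemma}
\label{lem:poly}
For every $n$-query protocol, the probabilities of spectral events are given by a mixture of probability densities $\abs{\Delta f}^2$ on $\TT^d$, where each $f$ is a homogeneous polynomial of degree at most $n$.
For extended protocols the same holds with $f$ a homogeneous Laurent polynomial whose monomials $z^k$ satisfy $\sum_i\abs{k_i}\leq n$.
\end{lemma}

\begin{proof}
Purify the circuit.
The state $\psi(U)$ before the final measurement is a vector-valued polynomial of degree at most $n$ in the entries of $U$, or in those of $U$ and $\overline U$ for an extended protocol.
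These states span a finite-dimensional space.
On that space the measurement has the form $\mu(\hU)\,\nu(d\hU)$, where $\nu$ is a scalar measure and $\mu(\hU)$ is positive semidefinite.
By invariance of Haar measure, the pair $(\hU,W)$ has the law
\[
\bigl\lvert\mu(\hU)^{1/2}\psi(\hU W)\bigr\rvert^2\,\nu(d\hU)\,dW .
\]
The Weyl integration formula lets us write $W=V\diag(z)V^*$ and $dW=dV\,\abs{\Delta(z)}^2dz/d!$.
For fixed $\hU$ and $V$, each coordinate of $\mu(\hU)^{1/2}\psi(\hU V\diag(z)V^*)$ is a polynomial $f$ of degree at most $n$ in $z$, or in $z$ and $\overline z=z^{-1}$.
Averaging over a common phase does not affect spectral events, and it replaces $\abs f^2$ by the sum of the squared moduli of the homogeneous parts of $f$.
\end{proof}

The polynomials $f$ in Lemma~\ref{lem:poly} need not be symmetric.
Symmetric ones are realized by the covariant protocol of~\cite{CDS05}.
For a highest weight $\lambda=(\lambda_1\geq\dots\geq\lambda_d)\in\ZZ^d$, let $(\pi_\lambda,V_\lambda)$ be the irreducible representation of $U(d)$ and let $s_\lambda=\det[z_i^{\lambda_j+d-j}]/\Delta$ be its character.

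\begin{lemma}
\label{lem:protocol}
Let $f=\sum_\lambda c_\lambda s_\lambda$, where $\sum\abs{c_\lambda}^2=1$ and $\sum_i\abs{\lambda_i}\leq n$ for every $\lambda$ that occurs.
Then there is a protocol making at most $n$ parallel queries to $U$ and $\overline U$ for which, whatever $U$ is, spectral events have the probabilities given by the density $\abs{\Delta f}^2/d!$.
If every $\lambda$ is a partition, then only $U$ is queried.
\end{lemma}

\begin{proof}
Suppose first that $\sum_i\lambda_i=e$ for all $\lambda$ that occur, and let $r$ be the largest value of $\sum_i\abs{\lambda_i}$.
By Schur--Weyl duality and its mixed version, every such $V_\lambda$ occurs in
\[
(\CC^d)^{\otimes(r+e)/2}\otimes(\overline{\CC^d})^{\otimes(r-e)/2}.
\]
For partitions we have $r=e$.
With a reference system, prepare the unit vector $\bigoplus_\lambda c_\lambda(\dim V_\lambda)^{-1/2}I_\lambda$ in $\bigoplus_\lambda V_\lambda\otimes V_\lambda^*$.
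The $r$ queries replace each identity matrix $I_\lambda$ by $\pi_\lambda(U)$.
By Schur orthogonality, the vectors $\bigoplus_\lambda(\dim V_\lambda)^{1/2}\pi_\lambda(\hU)$ resolve the identity with respect to $d\hU$.
Measuring with them gives the outcome density $\abs{f(\hU^*U)}^2$, and the Weyl integration formula gives the claim.
For general $f$, choose a homogeneous part at random, with probability equal to its squared norm.
The resulting density is the average of $\abs f^2$ over a common phase.
\end{proof}

\section{Free fermionic representation}
\label{sec:fermions}

The function $\Delta s_\lambda$ is the wave function of $d$ fermions at the positions $\lambda_j+d-j$.
In this section we first show that the exclusion principle constrains every multiple of $\Delta$, antisymmetric or not.
We then construct fermionic states that come close to this constraint.

\subsection{Domination by the Cauchy determinant}

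\begin{lemma}
\label{lem:cauchy}
Let $\Psi$ be a homogeneous polynomial that is divisible by $\Delta$ and has norm $1$ in $L^2(\TT^d)$.
For all $\zeta_1,\dotsc,\zeta_d$ in the open unit disc,
\begin{equation}
\label{eq:cauchy}
\abs{\Psi(\zeta)}^2\leq\prod_{i<j}\left\lvert\frac{\zeta_i-\zeta_j}{1-\overline{\zeta_i}\zeta_j}\right\rvert^2\prod_{i=2}^d\frac1{1-\abs{\zeta_i}^2}
=(1-\abs{\zeta_1}^2)\det\left[\frac1{1-\zeta_i\overline{\zeta_j}}\right]_{i,j=1}^d .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the $\zeta_i$ are distinct.
Let $h$ be a polynomial in one variable that vanishes at $\zeta_1,\dotsc,\zeta_{j-1}$.
Dividing $h$ by the Blaschke product with these zeros preserves its norm in the Hardy space $H^2$.
The bound for point evaluation in $H^2$ therefore gives
\[
\abs{h(\zeta_j)}^2\leq\frac{\Abs h^2}{1-\abs{\zeta_j}^2}\prod_{i<j}\left\lvert\frac{\zeta_i-\zeta_j}{1-\overline{\zeta_i}\zeta_j}\right\rvert^2 .
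\]
Apply this to $h(y)=\Psi(\zeta_1,\dotsc,\zeta_{j-1},y,z_{j+1},\dotsc,z_d)$ for $j=d,d-1,\dotsc,2$ in turn, integrating over $z_{j+1},\dotsc,z_d\in\TT$.
We obtain the product in~\eqref{eq:cauchy} multiplied by
\[
\int_{\TT^{d-1}}\abs{\Psi(\zeta_1,z_2,\dotsc,z_d)}^2=\sum_k\abs{\widehat\Psi(k)}^2\abs{\zeta_1}^{2k_1}\leq1 .
\]
Here $\widehat\Psi(k)$ is the coefficient of $z^k$, and there are no cross terms because $k_2,\dotsc,k_d$ determine $k_1$ by homogeneity.
The equality in~\eqref{eq:cauchy} is Cauchy's determinant formula.
\end{proof}

For $t>0$ define
\[
E_t=\sum_{j\geq1}e^{-2tj}\abs{p_j}^2\leq\frac{d^2}{2t},
\qquad\qquad
\diam W=\max_{i,j}\abs{z_i-z_j}.
\]
Let $P_t$ be the Poisson kernel, with Fourier coefficients $e^{-t\abs j}$.
It is the law of $e^{\imi X}$ for a Cauchy variable $X$ of scale $t$, and
\begin{equation}
\label{eq:poisson}
\Abs{P_t*\sigma_W}^2=1+2E_t/d^2 .
\end{equation}

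\begin{prop}
\label{prop:lower}
For every $n$-query protocol and all $0<t\leq1$, $R>0$ and $x>0$,
\begin{equation}
\label{eq:lower}
\PP\bigl(E_t\geq n+x,\ \diam W\leq R\bigr)\leq(Cd)^d\left(\frac Rt\right)^{d-1}e^{-tx}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:poly} it suffices to treat a density $\abs\Psi^2$, with $\Psi$ as in Lemma~\ref{lem:cauchy} and of degree at most $n+d(d-1)/2$.
For $z\in\TT^d$, homogeneity and~\eqref{eq:cauchy} at $\zeta=e^{-t}z$ give
\[
\abs{\Psi(z)}^2\leq\frac{e^{2tn}}{(1-e^{-2t})^{d-1}}\prod_{i\neq j}\frac{\abs{1-z_i\overline{z_j}}}{\abs{1-e^{-2t}z_i\overline{z_j}}}.
\]
Put $s=t/d$.
For $w\in\TT$ we have $\abs{1-e^{-2s}w}^2=(1-e^{-2s})^2+e^{-2s}\abs{1-w}^2$, and so $\abs{1-w}\leq e^s\abs{1-e^{-2s}w}$.
By concavity, $(1-e^{-2t})/(1-e^{-2s})\leq d$.
Inserting the terms with $i=j$, we bound the product above by
\[
e^{sd^2}d^d\prod_{i,j}\frac{\abs{1-e^{-2s}z_i\overline{z_j}}}{\abs{1-e^{-2t}z_i\overline{z_j}}}
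=e^{sd^2}d^d\exp\Bigl(-\sum_{k\geq1}\frac{e^{-2sk}-e^{-2tk}}{k}\abs{p_k}^2\Bigr)
\leq e^{sd^2}d^de^{-2(t-s)E_t}.
\]
Since $sd^2\leq d$, $2sE_t\leq d$ and $1-e^{-2t}\geq t/2$, we conclude that
\[
\abs{\Psi(z)}^2\leq(Cd)^d\,t^{1-d}\,e^{2t(n-E_t)}.
\]
Finally, the set of $z$ with $\abs{z_i-z_1}\leq R$ for all $i$ has measure at most $(R/2)^{d-1}$.
\end{proof}

\subsection{Filling a prescribed region}

Fix integers $M\geq m\geq1$ and put $\omega=e^{2\pi\imi/M}$.
The \emph{cell} with index $k\in\ZZ/M\ZZ$ is the arc of length $2\pi/M$ centred at $\omega^k$.
For a probability density $\sigma$, let $\sigma_k$ be the mass of this cell.

\begin{prop}
\label{prop:upper}
Let $\sigma\in L^2(\TT)$ be a probability density.
There is a non-adaptive protocol with at most
\begin{equation}
\label{eq:queries}
d^2\mcC(\sigma)+C\Bigl(\frac mMd^2\Abs\sigma^2+Md\Bigr)
\end{equation}
queries whose spectral events have the same probabilities as for a determinantal process of $d$ points on $\TT$ with a projection kernel.
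The intensity of this process is $\sum_kh_k\,q(\omega^{-k}z)$, where:
\begin{enumerate}
\item[(i)] the $h_k$ are non-negative integers with sum $d$, such that $\abs{h_k-d\sigma_k}\leq2$, and $h_k=0$ whenever $\sigma_k=0$;
\item[(ii)] $q$ is a probability density with $q(\overline z)=q(z)$ and $\int\abs{z-1}^2q\leq5/(mM)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use a tapered window of the kind familiar from time-frequency analysis~\cite{DGM86}.
For $0\leq x<m$ put
\[
w(x)=\sin\frac{\pi(x+1)}{2(m+1)},\qquad w(x+M)=\cos\frac{\pi(x+1)}{2(m+1)}.
\]
Put $w(x)=1$ for $m\leq x<M$, and $w(x)=0$ at all other integers.
Then $\sum_lw(x+lM)^2=1$ for every $x$, and $\sum_x(w(x+1)-w(x))^2\leq5/m$.
Define
\[
\varphi(z)=\frac1{\sqrt M}\sum_xw(x)z^x,
\qquad
\varphi_{a,k}(z)=z^{a(M+m)}\varphi(\omega^{-k}z)
\qquad(a\in\ZZ,\ k\in\ZZ/M\ZZ).
\]
These functions are orthonormal.
Indeed, different values of $a$ use disjoint sets of exponents, and for equal $a$ the inner product is $\frac1M\sum_xw(x)^2\omega^{(k'-k)x}=\delta_{k,k'}$.
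The density $q=\abs\varphi^2$ satisfies (ii), since $w$ is real and $\Abs{(z-1)\varphi}^2\leq5/(mM)$.

Round each $d\sigma_k$ up or down to an integer $h_k$ so that the sum remains $d$.
Let $\Psi$ be the normalized Slater determinant of the $d$ functions $\varphi_{a,k}$ with $0\leq a<h_k$.
Then $\abs\Psi^2$ is a determinantal process with a projection kernel and the stated intensity.
Since $\Psi$ is an antisymmetric polynomial, we can write $\Psi=\Delta f/\sqrt{d!}$, where $f=\sum c_\lambda s_\lambda$ is a sum over partitions and $\sum\abs{c_\lambda}^2=1$.

It remains to bound the degree.
If $h_k\geq1$, then $h_k(h_k+1)\leq(h_k-1)^2+3h_k\leq d^2\sigma_k^2+3h_k$.
The Cauchy--Schwarz inequality on each cell gives $M\sum_k\sigma_k^2\leq\Abs\sigma^2$.
Therefore
\begin{equation}
\label{eq:degree}
\deg\Psi\leq(M+m)\sum_k\frac{h_k(h_k+1)}2\leq\frac{M+m}{2}\Bigl(d^2\sum_k\sigma_k^2+3d\Bigr)\leq\Bigl(1+\frac mM\Bigr)\frac{d^2\Abs\sigma^2+3Md}2 .
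\end{equation}
Subtracting $\deg\Delta=d(d-1)/2$ shows that $\deg f$ is at most~\eqref{eq:queries}.
Lemma~\ref{lem:protocol} provides the protocol.
\end{proof}

\section{Asymptotics}

\subsection{The error spectrum}
\label{sec:spectra}

Here we prove Theorem~\ref{thm:spectra}.
The set of probability measures with $\dist(\sigma,\mcK_c)\geq\gamma$ is compact.
On it, the continuous functions $\sum_je^{-2tj}\abs{\hs(j)}^2$ increase to $\mcC(\sigma)>c$ as $t\downarrow0$.
By compactness there are $t\in(0,1]$ and $b>0$ for which this function is at least $c+2b$ on the whole set.
For large $d$, the event in (a) thus implies $E_t\geq n+bd^2$.
Proposition~\ref{prop:lower} with $R=2$ bounds its probability by $\exp(-tbd^2+O(d\log d))$, which proves (a).

For (b), if $c=0$ then $\sigma$ is uniform and a random guess suffices.
Let $c>0$.
Apply Proposition~\ref{prop:upper} to the density $(1-\delta)\sigma+\delta$, whose cost is at most $(1-\delta)^2c$, with $M=\lceil d^{1/2}\rceil$ and $m=\lceil d^{1/4}\rceil$.
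The number of queries is at most $(1-\delta)^2cd^2+O(d^{7/4})$.
This is at most $n$ if $\delta\to0$ slowly enough.
By (i) and (ii), the determinantal process satisfies $\EV p_j/d\to\hs(j)$ for each $j$.
For a projection kernel, the variance of $\sum_i\phi(z_i)$ is at most $\EV\sum_i\abs{\phi(z_i)}^2$, so the variance of $p_j$ is at most $d$.
Hence the empirical measure of the process converges to $\sigma$ in probability, and (b) follows.

\subsection{Diamond distance}
\label{sec:diamond}

Here we prove Theorem~\ref{thm:diamond}.
Put $\theta=\arcsin\varepsilon<\pi/2$, and note that
\[
\frac{\pi d^2}{4\theta}\leq n_*\leq\frac{\pi d^2}{2\theta}.
\]

For (a), take $t=\theta d^{-1/2}$, and suppose that the spectrum of $W$ lies in an arc of length $2\theta$.
A Cauchy variable of scale $t$ exceeds $\theta d^{-1/4}$ in absolute value with probability at most $d^{-1/4}$.
So $P_t*\sigma_W$ gives mass at least $1-d^{-1/4}$ to an arc of length $2\theta(1+d^{-1/4})$.
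By the Cauchy--Schwarz inequality and~\eqref{eq:poisson},
\[
1+\frac{2E_t}{d^2}\geq\frac{(1-d^{-1/4})^2}{1+d^{-1/4}}\cdot\frac\pi\theta\geq(1-3d^{-1/4})\frac\pi\theta .
\]
It follows that $E_t\geq(1-6d^{-1/4})n_*$.
If $n\leq(1-7d^{-1/4})n_*$, we apply Proposition~\ref{prop:lower} with $x=d^{-1/4}n_*$ and $R=2\theta$.
The probability of success is then at most
\[
(Cd)^d\,(2\sqrt d)^{d-1}\exp\Bigl(-\frac\pi4d^{5/4}\Bigr)\leq e^{-d}.
\]

For (b), take $\delta=d^{-1/8}$, $M=\lceil d^{3/4}/\theta\rceil$ and $m=\lceil\delta M\rceil$.
Let $\sigma$ be uniform on the arc $\abs{\arg z}\leq(1-\delta)\theta$, so that $\Abs\sigma^2=\pi/((1-\delta)\theta)$.
The count~\eqref{eq:queries} is at most $n_*+C\delta d^2/\theta\leq(1+C\delta)n_*$.
If $h_k>0$, then (i) gives
\[
\abs{\arg\omega^k}\leq(1-\delta)\theta+\pi/M\leq(1-\delta/2)\theta .
\]
By (ii) and Chebyshev's inequality, the expected number of points with $\abs{\arg z}>\theta$ is at most
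\[
\frac{Cd}{mM\delta^2\theta^2}\leq\frac{C}{\delta^3d^{1/2}}=Cd^{-1/8}.
\]
Lying in some arc of length $2\theta$ is a spectral event, so this proves (b).

\subsection{Fidelity}
\label{sec:fidelity}

We first solve the variational problem that defines $\Phi$.
For $0<\alpha\leq\pi$, put $\psi_\alpha(e^{\imi u})=\max(\cos u-\cos\alpha,0)$.

\begin{lemma}
\label{lem:Phi}
For $c\leq1/4$ we have $\Phi(c)=c$, attained by the density $1+2\sqrt c\cos u$.
For $c\geq1/4$, the first equation in~\eqref{eq:Phi} has a unique solution $\alpha=\alpha(c)\in(0,\pi]$.
The maximum is then attained by the density proportional to $\psi_\alpha$, the second equation in~\eqref{eq:Phi} holds, and
\begin{equation}
\label{eq:dual}
\sqrt{\Phi(c)}=\cos\alpha+\Abs{\psi_\alpha}\sqrt{1+2c}.
\end{equation}
The function $\Phi$ is continuous, and $1-\Phi(c)\sim9\pi^2/(125c^2)$ as $c\to\infty$.
If we put $\alpha(c)=\pi$ for $c<1/4$, then for all $c\geq0$
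\begin{equation}
\label{eq:scales}
C^{-1}\leq\alpha(1+2c)\leq C,
\qquad\qquad
C^{-1}\alpha^2\leq1-\Phi(c)\leq C\alpha^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $\abs{\hs(1)}^2\leq\mcC(\sigma)$.
Direct integration gives
\[
\int\psi_\alpha=\frac{\sin\alpha-\alpha\cos\alpha}\pi,
\quad
\int\psi_\alpha\cos u=\frac{\alpha-\sin\alpha\cos\alpha}{2\pi},
\quad
\Abs{\psi_\alpha}^2=\frac{\alpha(1+2\cos^2\alpha)-3\sin\alpha\cos\alpha}{2\pi}.
\]
So the right-hand sides in~\eqref{eq:Phi} are $\Abs\sigma^2$ and $\hs(1)^2$ for $\sigma=\psi_\alpha/\int\psi_\alpha$.
At $\alpha=\pi$ they equal $3/2$ and $1/4$.
As $\alpha\to0$ we have $\psi_\alpha=(1+O(\alpha^2))(\alpha^2-u^2)/2$ on $[-\alpha,\alpha]$, whence
\begin{equation}
\label{eq:small}
\Abs\sigma^2\sim\frac{6\pi}{5\alpha},\qquad\qquad1-\hs(1)^2\sim\frac{\alpha^2}5 .
\end{equation}
By continuity, every $c\geq1/4$ arises from some $\alpha$.
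For any $\sigma'\in\mcK_c$,
\[
\int\cos u\,d\sigma'\leq\cos\alpha+\int\psi_\alpha\,d\sigma'\leq\cos\alpha+\Abs{\psi_\alpha}\sqrt{1+2c},
\]
with equality exactly when $\sigma'$ is proportional to $\psi_\alpha$.
Since $\mcK_c$ is rotation invariant, this proves~\eqref{eq:dual}, the formula for $\Phi$, and the uniqueness of $\alpha$.
The map $\alpha\mapsto c$ is therefore a homeomorphism from $(0,\pi]$ onto $[1/4,\infty)$.
The remaining claims follow from continuity and~\eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fidelity}]
Put $c=n/d^2$.
All estimates below are uniform in $n$.

\emph{Lower bound on the infidelity.}
Let $\alpha=\alpha(c)$, $t=\alpha d^{-1/2}$ and $x=d^{7/4}/\alpha$.
Suppose that $\abs{p_1}/d\geq\sqrt{\Phi(c)}$, and let $\zeta\in\TT$ satisfy $p_1=\zeta\abs{p_1}$.
By~\eqref{eq:scales},
\[
\sum_i\abs{z_i-\zeta}^2=2(d-\abs{p_1})\leq Cd\alpha^2,
\]
so $\diam W\leq C\alpha\sqrt d$.
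Since $tx=d^{5/4}$, Proposition~\ref{prop:lower} shows that, outside an event of probability $e^{-d}$, either $\abs{p_1}^2/d^2<\Phi(c)$ or $E_t<n+x$.
We claim that in the second case
\begin{equation}
\label{eq:claim}
\abs{p_1}^2/d^2\leq\Phi(c)+C\alpha^2d^{-1/4}.
\end{equation}

For $c\leq1/4$ this follows from $\abs{p_1}^2\leq e^{2t}E_t$.
Let $c>1/4$, and rotate $W$ so that $p_1\geq0$.
The function $\psi_\alpha$ is $\alpha$-Lipschitz in $u$ and takes values in $[0,\alpha^2/2]$.
With $X$ a Cauchy variable of scale $t$, it follows that
\[
\sup\abs{\psi_\alpha-P_t*\psi_\alpha}\leq\EV\min(\alpha\abs X,\alpha^2)\leq C\alpha t\log d\leq C\alpha^2d^{-1/4}.
\]
By~\eqref{eq:poisson} and~\eqref{eq:scales}, we have $\Abs{P_t*\sigma_W}^2\leq(1+2c)(1+Cd^{-1/4})$.
Hence
\[
\frac{p_1}d\leq\cos\alpha+\int\psi_\alpha\,d\sigma_W
\leq\cos\alpha+\Abs{\psi_\alpha}\sqrt{1+2c}\,(1+Cd^{-1/4})+C\alpha^2d^{-1/4}.
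\]
By~\eqref{eq:dual} we have $\Abs{\psi_\alpha}\sqrt{1+2c}\leq1-\cos\alpha\leq\alpha^2/2$, and so the right-hand side is at most $\sqrt{\Phi(c)}+C\alpha^2d^{-1/4}$.
This proves~\eqref{eq:claim}.
Using~\eqref{eq:scales} once more, we obtain
\[
1-F(n,d)\geq(1-e^{-d})(1-Cd^{-1/4})(1-\Phi(c)).
\]

\emph{Upper bound on the infidelity.}
Define $c_1$ by $1+2c_1=(1-Ad^{-1/4})(1+2c)$, where $A$ is a large absolute constant.
If $c_1<0$, then $\Phi(c)=O(d^{-1/4})$ and the trivial bound $1-F\leq1$ suffices.
Otherwise let $\sigma$ be the maximizer for $c_1$ from Lemma~\ref{lem:Phi}, and let $\alpha=\alpha(c_1)$.
Apply Proposition~\ref{prop:upper} with $M=\lceil\sqrt d/\alpha\rceil$ and $m=\lceil d^{-1/4}M\rceil$.
By~\eqref{eq:scales}, the count~\eqref{eq:queries} is at most $c_1d^2+Cd^{7/4}(1+2c_1)$, which is at most $n$ if $A$ is large enough.

The density $\sigma$ is supported on $\abs u\leq\alpha$, which meets at most $C\sqrt d$ cells.
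On each of these cells, $1-\cos u$ is at most $C\alpha^2$ and varies by at most $C\alpha^2d^{-1/2}$.
So (i) gives
\[
\sum_k\frac{h_k}d(1-\Re\omega^k)\leq\int(1-\cos u)\,d\sigma+C\alpha^2d^{-1/2}=1-\sqrt{\Phi(c_1)}+C\alpha^2d^{-1/2}.
\]
By (ii), the number $\widehat q(1)$ is real and $0\leq1-\widehat q(1)\leq C\alpha^2d^{-3/4}$.
For the determinantal process we therefore have
\[
\frac{\EV\Re p_1}d=\widehat q(1)\sum_k\frac{h_k}d\Re\omega^k\geq\sqrt{\Phi(c_1)}-C\alpha^2d^{-1/2}.
\]
The variable $\abs{p_1}$ has the same law for the process and for the protocol.
Jensen's inequality and~\eqref{eq:scales} now give
\[
1-F(n,d)\leq(1+Cd^{-1/2})(1-\Phi(c_1)).
\]
Finally, $\Phi$ is continuous and $c^2(1-\Phi(c))$ has a positive limit at infinity.
Thus $\log(1-\Phi)$ is a uniformly continuous function of $\log(1+2c)$, and $1-\Phi(c_1)=(1+o(1))(1-\Phi(c))$ uniformly in $c$.
\end{proof}

\subsection{Conjugate queries}
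\label{sec:extended}

The proofs above use the query model only through Propositions~\ref{prop:lower} and~\ref{prop:upper}.
To prove Theorem~\ref{thm:extended}, it is therefore enough to establish~\eqref{eq:lower} for extended protocols with $2n$ in place of $n$, and Proposition~\ref{prop:upper} with $\frac12d^2\mcC(\sigma)$ as the main term of~\eqref{eq:queries}.

For the first statement we replace the disc by a strip.
Let $f$ be as in the second part of Lemma~\ref{lem:poly}, write $z_j=e^{\imi u_j}$, and put
\[
\Psi(u)=\Delta(z)f(z)\,e^{-\imi(d-1)(u_1+\dots+u_d)/2}.
\]
This is a finite combination of exponentials $e^{\imi k\cdot u}$, with $\sum_ik_i$ fixed and $\sum_i\abs{k_i}\leq n+d^2/4$.
Its modulus is $2\pi$-periodic in each variable, and it vanishes when $u_i-u_j\in2\pi\ZZ$ for some $i\neq j$.

The Blaschke factor of the strip $\abs{\Im u}<t$ with a zero at $0$ is $\tanh(\pi u/4t)$.
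The harmonic measure seen from $0$ has density $\frac1{4t}\sech(\pi v/2t)$ on each boundary line, and for $t\leq1$ its periodization is at most $C/t$.
For real $u$ put
\[
g_t(u)=-\sum_{l\in\ZZ}\log\left\lvert\tanh\frac{\pi(u+2\pi l)}{4t}\right\rvert=\frac t2+\sum_{j\geq1}\frac{\tanh(tj)}j\cos(ju)\geq0 .
\]
The second expression follows by Poisson summation, since the Fourier transform of $-\log\abs{\tanh(\pi u/4t)}$ is $\pi\tanh(t\xi)/\xi$.

Let $h$ be bounded and holomorphic on the closed strip, with periodic modulus, and suppose that it vanishes on $u_i+2\pi\ZZ$ for $i<j$, where $u_1,\dotsc,u_j$ are real and distinct modulo $2\pi$.
Divide $h$ by finitely many of the Blaschke factors, apply the sub-mean value inequality, and let the number of factors grow.
This gives
\[
\abs{h(u_j)}^2\leq\frac Ct\exp\Bigl(-2\sum_{i<j}g_t(u_i-u_j)\Bigr)\sum_\pm\int_0^{2\pi}\abs{h(v\pm\imi t)}^2\frac{dv}{2\pi}.
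\]
Apply this to the variables $u_d,\dotsc,u_2$, as in Lemma~\ref{lem:cauchy}.
Since $\sum_ik_i$ is fixed and $u_1$ is real, the integral left at the end is
\[
\sum_k\abs{\widehat\Psi(k)}^2\prod_{i\geq2}(e^{2tk_i}+e^{-2tk_i})\leq2^de^{2t(n+d^2/4)}.
\]
Therefore
\begin{equation}
\label{eq:strip}
\abs{\Psi(u)}^2\leq C^dt^{1-d}\exp\Bigl(2tn+\frac{td^2}2-\sum_{i\neq j}g_t(u_i-u_j)\Bigr).
\end{equation}

Put $s=t/d$.
We have $g_t\geq g_t-g_s$, and the difference extends to the continuous function
\[
(g_t-g_s)(u)=\int_s^t\Bigl(\frac12+\sum_{j\geq1}\sech^2(yj)\cos(ju)\Bigr)dy .
\]
For $s\leq y\leq t$ we have $\sech^2(yj)\geq e^{-2tj}$ and $\sum_{j\geq1}\sech^2(yj)\leq1/y$.
Adding and subtracting the terms with $i=j$, we find
\[
\sum_{i\neq j}g_t(u_i-u_j)\geq(t-s)\Bigl(\frac{d^2}2+E_t\Bigr)-d(1+\log d).
\]
Since $sd^2\leq d$ and $sE_t\leq d$, the bound~\eqref{eq:strip} becomes $\abs\Psi^2\leq(Cd)^dt^{1-d}e^{t(2n-E_t)}$.
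Integrating as in Proposition~\ref{prop:lower} proves the first statement.

For the second statement we place half of the fermions at negative positions.
Let $d_+=\lceil d/2\rceil$ and $d_-=\lfloor d/2\rfloor$, and round $d_\pm\sigma_k$ to integers $h_k^\pm$ with sum $d_\pm$.
Let $\Psi$ be the normalized Slater determinant of the functions $\varphi_{a,k}$ with $-h_k^-\leq a<h_k^+$.
Its intensity has the required form, with $h_k=h_k^++h_k^-$.

Every monomial of $\Psi$ has distinct exponents $l_1>\dots>l_d$, of which exactly $d_+$ are non-negative.
Thus $\Psi=(z_1\cdots z_d)^{-d_-}\Delta f/\sqrt{d!}$, where $f=\sum c_\lambda s_\lambda$ and $\lambda_i=l_i-(d_+-i)$.
We have $\lambda_i\geq0$ for $i\leq d_+$ and $\lambda_i\leq0$ for $i>d_+$, so
\[
\sum_i\abs{\lambda_i}=\sum_i\abs{l_i}-\frac{d_+(d_+-1)}2-\frac{d_-(d_-+1)}2\leq\sum_i\abs{l_i}-\frac{d^2}4+\frac12 .
\]
The argument for~\eqref{eq:degree}, applied to each half, gives
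\[
\sum_i\abs{l_i}\leq\frac{M+m}2\Bigl(\frac{d^2+1}2\sum_k\sigma_k^2+3d\Bigr)\leq\frac{d^2\Abs\sigma^2}4+C\Bigl(\frac mMd^2\Abs\sigma^2+Md\Bigr).
\]
Since $(\Abs\sigma^2-1)/4=\mcC(\sigma)/2$, Lemma~\ref{lem:protocol} completes the proof of Theorem~\ref{thm:extended}.

\section{Examples}
\label{sec:examples}

\subsection{Schatten norms}

For $1\leq p<\infty$ consider the normalized geodesic loss
\[
L_p=\min_{\zeta\in\TT}\Bigl(\frac1d\sum_i\abs{\arg(\zeta z_i)}^p\Bigr)^{1/p},
\]
which is a weakly continuous function of $\sigma_W$.
Let $n/d^2\to c\geq1/(4p+2)$, and put
\[
\alpha=\frac{2\pi(p+1)}{(2p+1)(1+2c)}\leq\pi .
\]
The probability density proportional to $\max(\alpha^p-\abs u^p,0)$ has cost $c$ and $p$-th absolute moment $\alpha^p/(2p+1)$.
The Cauchy--Schwarz argument of Lemma~\ref{lem:Phi} shows that no element of $\mcK_c$ has a smaller moment.
By Theorem~\ref{thm:spectra}, the optimal value of $\EV L_p$ tends to $\alpha(2p+1)^{-1/p}$.
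As $p\to\infty$ this approaches $\pi/(1+2c)$, in agreement with Theorem~\ref{thm:diamond}.

\subsection{Limit shape of the probe and the transition at $c=1/4$}

In the construction of Proposition~\ref{prop:upper}, the $a$-th block of $M+m$ positions holds exactly $\#\{k\mid h_k>a\}$ particles.
So for fixed $c>0$, the diagrams in our asymptotically optimal probe for the fidelity have a limit shape.
The density of particles near position $xd$ is the measure of the set $\{\sigma>x\}$, namely
\[
\rho(x)=\frac1\pi\arccos\frac{x-1}{2\sqrt c}\quad(c\leq1/4),
\qquad
\rho(x)=\frac1\pi\arccos\Bigl(\cos\alpha+x\int\psi_\alpha\Bigr)\quad(c\geq1/4),
\]
for $x\geq0$, where the argument of $\arccos$ is truncated to $[-1,1]$.
The first density is that of the Vershik--Kerov--Logan--Shepp shape, whose first column has length $2\sqrt c\,d$.
At $c=1/4$ this column reaches the largest allowed length $d$.
Beyond that point the fidelity falls below $c$, and a gap opens in the limiting spectrum of the error, as in the Gross--Witten transition~\cite{GW80}.
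For instance, $\alpha=\pi/2$ in~\eqref{eq:Phi} shows that $\frac{\pi^2-4}8d^2\approx0.734\,d^2$ ports give the limiting teleportation fidelity $\pi^2/16\approx0.617$.

\section{Conclusion and open problems}
\label{sec:conclusion}

The functional~\eqref{eq:cost} gives the leading-order number of queries for weakly continuous spectral losses, for the diamond distance at every accuracy, and for the fidelity at every $n$.
The following questions are not answered by our arguments.

\begin{enumerate}
\item Suppose that only $U$ and $U^*$ may be queried.
Our results place the threshold in diamond distance between $n_*/2$ and $n_*$, up to lower-order terms.
The protocol of Section~\ref{sec:extended} needs $\overline U$, and we do not know whether inverse queries alone save anything at leading order.
\item We have not optimized the error terms in Theorem~\ref{thm:diamond}.
It would be interesting to find the width of the threshold window and the limiting success probability inside it.
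\item The behaviour of $F(n,d)$ in a shrinking window around $n=d^2/4$ is not resolved by Theorem~\ref{thm:fidelity}.
\item We have counted queries only.
The number of other gates needed to attain the optimal constants remains to be determined.
\end{enumerate}

\end{document}
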